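\documentclass[a4paper]{amsart}

\usepackage{amsmath,amssymb,amsfonts}
\usepackage[mathscr]{euscript}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\CB}{\mathscr{CB}}
\newcommand{\luc}{\mathscr{LUC}}
\newcommand{\ruc}{\mathscr{RUC}}
\newcommand{\uc}{\mathscr{UC}}
\newcommand{\wap}{\mathscr{WAP}}
\newcommand{\wcl}[1]{\overline{#1}^{\,w}}
\DeclareMathOperator{\supp}{supp}
\renewcommand{\emptyset}{\varnothing}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}

\begin{document}

\title[Approximable $\wap$-interpolation sets]{A short proof of the
characterization of approximable $\wap$-interpolation sets}
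\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{weakly almost periodic functions, semigroup compactifications,
approximable interpolation sets, uniformly discrete sets,
translation-compact sets}
\subjclass[2020]{Primary 43A46; Secondary 22D15, 43A60, 54H11}

\begin{abstract}
We give a short, self-contained proof of the theorem of Filali and Galindo
that describes approximable $\wap$-interpolation sets in locally compact
$E$-groups, both combinatorially and through the $\wap$-compactification.
The proof rests on one selection lemma and on a condition in which no
neighbourhood of the identity appears.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A subset $T$ of a group is an interpolation set for an algebra of functions
when every bounded function on $T$ is the restriction of a member of the
algebra. The classical examples are the $I_0$-sets, for almost periodic
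functions, and the Sidon sets, for the Fourier-Stieltjes algebra.

For the algebra $\wap(G)$ of weakly almost periodic functions on a discrete
group $G$, Ruppert \cite[Theorem 7]{rup} and Chou \cite[Proposition 2.4]{C4}
identified the interpolation sets whose characteristic function also lies in
the algebra. They are the translation-finite sets. The connection between
these sets and products of free ultrafilters was studied by Filali, Lutsenko
and Protasov \cite{FLP} and by Glasner \cite{Gl}.

Filali and Galindo carried Ruppert's theorem over to locally compact groups.
The main result of their paper, \cite[Theorem 4.16]{FG1}, concerns a right
uniformly discrete $E$-set $T$ and a small neighbourhood $V$ of the identity.
It gives five equivalent statements, one being that $VT$ is
translation-compact, and shows that they characterize the approximable
$\wap(G)$-interpolation sets. The proof has three substantial ingredients.
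The first is an adaptation of Ruppert's construction, followed by a limit
argument in the $\luc$-compactification \cite[Lemma 4.11]{FG1}. The second is
an approximation theorem that passes from smaller neighbourhoods to $V$
\cite[Theorem 4.15]{FG1}. The third is Pym's local structure theorem
\cite{Pym}. In the sequel \cite{FG2}, the same authors generalized Pym's
theorem and related one-sided translation-compactness to products in the
remainder of the $\luc$-compactification. The necessity of
translation-compactness for $\wap(G)$ is obtained there
\cite[Lemma 4.2]{FG2} by quoting the first ingredient.

In this note we prove the whole theorem without the approximation theorem,
without Pym's theorem and without the $\luc$-compactification. Of the first
ingredient only the choice of two sequences remains, and it is governed by a
single rule (Lemma \ref{lem:select}). The saving comes from organizing the
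proof around the condition that the closure of $T$ in $G^\wap$ misses
$G^*G^*$, where $G^*=G^\wap\setminus G$. This condition is one half of
Statement (iv) of \cite[Theorem 4.16]{FG1}, and it does not mention $V$. We
show at the outset that it is equivalent to the translation-compactness of
$VT$. From then on the neighbourhood can be changed freely. Shrinking it
gives the necessity of translation-compactness with no limit argument, and
enlarging it takes care of the boundary of $V$.

Section 2 lists the textbook facts that we use. Section 3 contains the
complete proof, including the auxiliary lemmas that originate in \cite{FG1}.
Section 4 comments on the formulation of the theorem, which we state with the
correction made by its authors in \cite[Remark 4.3]{FG2}.

\section{Preliminaries}

Throughout, $G$ is a locally compact Hausdorff group with identity $e$, and
$\CB(G)$ is the algebra of bounded continuous complex functions on $G$. A
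function $f\in\CB(G)$ belongs to $\luc(G)$ if $f(sx)\to f(x)$ uniformly in
$x$ as $s\to e$, and to $\ruc(G)$ if the same holds for $f(xs)$. We put
$\uc(G)=\luc(G)\cap\ruc(G)$. A function is \emph{supported in} a set when it
vanishes outside that set. For an open set $O\subseteq G$, we write $C_c(O)$
for the continuous functions $\varphi$ on $G$ whose closed support
$\supp\varphi$ is a compact subset of $O$.

A function $f\in\CB(G)$ belongs to $\wap(G)$ if its left translates form a
relatively weakly compact subset of $\CB(G)$. We need the following two
facts, for which see \cite[Chapter 4]{BJM}.

\begin{enumerate}
\item[(A)] (Grothendieck's criterion \cite{gr}.) A function $f\in\CB(G)$ is
in $\wap(G)$ if and only if
$\lim_n\lim_m f(s_nt_m)=\lim_m\lim_n f(s_nt_m)$ for all sequences $(s_n)$,
$(t_m)$ in $G$ for which both sides exist.
\item[(B)] $\wap(G)$ is a unital $C^*$-algebra with
$C_0(G)\subseteq\wap(G)\subseteq\uc(G)$. Its spectrum $G^\wap$ is a compact
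semigroup with identity $e$ and separately continuous multiplication, and
contains $G$, with its own topology, as a dense subgroup. The members of
$\wap(G)$ are the restrictions to $G$ of the continuous functions on
$G^\wap$.
\end{enumerate}

The extension of $f\in\wap(G)$ to $G^\wap$ is denoted by $f^w$. The closure
of a set $X$ is $\overline X$ in $G$ and $\wcl{X}$ in $G^\wap$. We put
$G^*=G^\wap\setminus G$ and note that $GG^*\subseteq G^*$, because $G$ is a
subgroup. Since $\wap(G)\subseteq\luc(G)$, multiplication is jointly
continuous on $G\times G^\wap$. So, for $C,X\subseteq G$ with $C$ compact,
the set $C\wcl{X}$ is compact and
\begin{equation}\label{eq:closure}
\wcl{CX}=C\wcl{X}.
\end{equation}

\begin{definition}[\cite{FG1}]\label{def:approx}
A set $T\subseteq G$ is a \emph{$\wap(G)$-interpolation set} if each bounded
function $T\to\C$ has an extension in $\wap(G)$. Such a set is
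\emph{approximable} if each neighbourhood $N$ of $e$ contains open
neighbourhoods $V_1,V_2$ of $e$, with $\overline{V_1}\subseteq V_2$, having
this property: for every $S\subseteq T$, some $h\in\wap(G)$ equals $1$ on
$V_1S$ and $0$ outside $V_2S$.
\end{definition}

\section{Characterizing approximable $\wap(G)$-interpolation sets}

We begin with two lemmas on arbitrary subsets of $G$, one for each direction
of the theorem.

\begin{definition}[\cite{FG1}]
A set $A\subseteq G$ is \emph{right translation-compact} if, whenever
$L\subseteq G$ is not relatively compact, the set $\bigcap_{b\in F}b^{-1}A$
is relatively compact for some finite $F\subseteq L$. Using $Ab^{-1}$ in
place of $b^{-1}A$ defines \emph{left translation-compact} sets. A set with
both properties is \emph{translation-compact}. When $G$ is discrete, one says
\emph{translation-finite}.
\end{definition}

The first lemma is \cite[Lemma 4.3]{FG1}, whose idea goes back to Baker and
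Filali \cite{BF}.

\begin{lemma}\label{lem:limits}
If $A$ is translation-compact and $f\in\uc(G)$ is supported in $A$, then
$f\in\wap(G)$ and $f^w$ vanishes on $G^*G^*$.
\end{lemma}

\begin{proof}
For ultrafilters $\mathcal P,\mathcal Q$ on $G$, put
\[
\lambda=\lim_{s,\mathcal P}\lim_{t,\mathcal Q}f(st),\qquad
\lambda'=\lim_{t,\mathcal Q}\lim_{s,\mathcal P}f(st).
\]
If $\mathcal P$ converges to some $a\in G$, then $f(st)\to f(at)$ uniformly
in $t$, so $\lambda=\lambda'$. The case in which $\mathcal Q$ converges in
$G$ is symmetric. If neither converges in $G$, then neither has a relatively
compact member, and we claim that $\lambda=0$. Otherwise
$L=\{s:s^{-1}A\in\mathcal Q\}$ belongs to $\mathcal P$, while
$\bigcap_{b\in F}b^{-1}A\in\mathcal Q$ for every finite $F\subseteq L$. This
contradicts right translation-compactness. In the same way $\lambda'=0$.

Thus $\lambda=\lambda'$ in all cases. Taking for $\mathcal P$ and
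$\mathcal Q$ the images of a free ultrafilter on $\N$ under two given
sequences, we obtain $f\in\wap(G)$ from (A). Taking instead ultrafilters
that converge in $G^\wap$ to $p,q\in G^*$, we obtain $f^w(pq)=\lambda=0$.
\end{proof}

The second lemma is the heart of the proof. Separating the two triangles of
an array $(s_it_j)$ is Ruppert's idea \cite{rup}, used also in
\cite[Lemma 4.11]{FG1}, and the rule of choice resembles the usual
construction of $t$-sets \cite[Example 4.2]{FG1}. The point of the present
form is that it serves two purposes: it puts a product in the closure of $A$,
and it gives two sets that $\wap(G)$ cannot separate.

\begin{lemma}\label{lem:select}
Let $K$ be a compact symmetric neighbourhood of $e$. If $A\subseteq G$ is not
translation-compact, then there are $B\subseteq A$ and $p,q\in G^*$ with
\[
pq\in\wcl{B}\cap\wcl{G\setminus KBK}.
\]
\end{lemma}

\begin{proof}
The statement is unchanged when the order of all products is reversed, so we
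may assume that $A$ is not right translation-compact. Let $L$ witness this.
Choose $s_1,t_1,s_2,t_2,\dots$, in this order, with
\[
s_n\in L,\qquad t_n\in s_1^{-1}A\cap\dots\cap s_n^{-1}A,
\]
according to the following rule: \emph{each element is taken outside $Q^5$,
where $Q$ is the compact set made up of $K$, the elements chosen before it,
and their inverses.} This is possible because none of the sets from which we
choose is relatively compact.

Put $B=\{s_it_j:i\le j\}\subseteq A$. We claim that $s_kt_l\notin KBK$
whenever $k>l$. Suppose that $s_kt_l=xs_it_jy$ with $x,y\in K$ and $i\le j$.
If $k>j$, then $s_k$ was chosen after $s_i,t_j,t_l$, and
$s_k=xs_it_jyt_l^{-1}$ breaks the rule. If $k\le j$, then $t_j$ was chosen
after $s_i,s_k,t_l$, and $t_j=s_i^{-1}x^{-1}s_kt_ly^{-1}$ breaks the rule.

Let $p$ and $q$ be cluster points in $G^\wap$ of $(s_n)$ and $(t_n)$. The
rule gives $s_n\notin Ks_m$ and $t_n\notin Kt_m$ for $m<n$. So neither
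sequence clusters in $G$, and $p,q\in G^*$. By separate continuity,
$s_iq\in\wcl{B}$ for every $i$, whence $pq\in\wcl{B}$. Likewise
$pt_l\in\wcl{G\setminus KBK}$ for every $l$, whence
$pq\in\wcl{G\setminus KBK}$.
\end{proof}

We turn to the sets that appear in the theorem.

\begin{definition}
Let $U$ be a neighbourhood of $e$. A set $T\subseteq G$ is \emph{right
$U$-uniformly discrete} if the sets $Ut$, $t\in T$, are pairwise disjoint.
It is an \emph{$E$-set} if it is not relatively compact and
$\bigcap_{t\in T\cup T^{-1}}t^{-1}Nt$ is a neighbourhood of $e$ whenever $N$
is one. Groups containing an $E$-set are called \emph{$E$-groups}
\cite{C2}.
\end{definition}

For the next two lemmas, fix a right $U$-uniformly discrete $E$-set $T$.
Given a bounded function $f\colon T\to\C$ and $\varphi\in C_c(G)$ supported
in $U$, we set, as in \cite{FG1},
\[
f_{T,\varphi}(x)=\sum_{t\in T}f(t)\varphi(xt^{-1}).
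\]
At most one term of the sum is non-zero. Hence $f_{T,\varphi}$ is supported
in $\{\varphi\ne0\}T$, and
\begin{equation}\label{eq:values}
f_{T,\varphi}(ut)=f(t)\varphi(u)\qquad(u\in U,\ t\in T).
\end{equation}
When $f$ is the characteristic function of $S\subseteq T$, we write
$1_{S,\varphi}$ for $f_{T,\varphi}$. The following lemma, essentially
contained in \cite[Lemma 4.6]{FG1}, is the only place where the $E$-property
is used.

\begin{lemma}\label{lem:uc}
Every function $f_{T,\varphi}$ belongs to $\uc(G)$.
\end{lemma}

\begin{proof}
For $x,y\in G$, at most two elements of $T$ contribute to the difference
below, so
\[
|f_{T,\varphi}(y)-f_{T,\varphi}(x)|\le
2\|f\|_\infty\sup_{t\in T}|\varphi(yt^{-1})-\varphi(xt^{-1})|.
\]
If $y=sx$, then $yt^{-1}=s(xt^{-1})$. If $y=xs$, then
$yt^{-1}=(xt^{-1})(tst^{-1})$, and $tst^{-1}\to e$ uniformly in $t\in T$ as
$s\to e$, because $T$ is an $E$-set. Since $\varphi\in\uc(G)$, in both cases
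the supremum tends to $0$ uniformly in $x$ as $s\to e$.
\end{proof}

The last lemma describes $G^\wap$ near $\wcl{T}$. Its openness argument is
the one that \cite{FG1} adapts from Pym \cite{Pym}; general local structure
theorems are found in \cite{FG2}.

\begin{lemma}\label{lem:local}
Let $O\subseteq U$ be open, and suppose that $1_{T,\varphi}\in\wap(G)$ for
all $\varphi\in C_c(O)$. Then multiplication is injective on
$O\times\wcl{T}$, and $W\wcl{T}$ is open in $G^\wap$ for every open
$W\subseteq O$.
\end{lemma}

\begin{proof}
By \eqref{eq:values} and continuity, $1_{T,\varphi}^w(ux)=\varphi(u)$ for
$u\in O$, $x\in\wcl{T}$ and $\varphi\in C_c(O)$. So if $ux=vy$ with
$u,v\in O$ and $x,y\in\wcl{T}$, then $\varphi(u)=\varphi(v)$ for all such
$\varphi$. Hence $u=v$, and therefore $x=y$.

Given $u\in W$, take $\varphi\in C_c(W)$ with $\varphi(u)=1$. The open set
$\Omega=\{1_{T,\varphi}^w\ne0\}$ contains $u\wcl{T}$, and by
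\eqref{eq:closure},
\[
\Omega\subseteq\wcl{\Omega\cap G}\subseteq(\supp\varphi)\wcl{T}
\subseteq W\wcl{T}.\qedhere
\]
\end{proof}

We can now prove \cite[Theorem 4.16]{FG1}. Statements (i)--(v) are numbered
as they are there.

\begin{theorem}[Filali and Galindo]\label{main}
Let $G$ be a locally compact $E$-group, $U$ a neighbourhood of $e$, and $T$ a
right $U$-uniformly discrete $E$-set. For every open, relatively compact
neighbourhood $V$ of $e$ with $V^2\subseteq U$, the following are equivalent.
\begin{enumerate}
\item All functions in $\uc(G)$ supported in $VT$ belong to $\wap(G)$.
\item $VT$ is translation-compact.
\item If $\varphi\in\uc(G)$ is supported in $V$, then
$1_{T,\varphi}\in\wap(G)$ and $1_{T,\varphi}^w$ vanishes on $G^*G^*$.
\item $W\wcl{T}$ is open in $G^\wap$ for each open neighbourhood
$W\subseteq V$ of $e$, and $\wcl{T}\cap G^*G^*=\emptyset$.
\item $T$ is a $\wap(G)$-interpolation set, $1_{T,\varphi}\in\wap(G)$ for
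each $\varphi\in\luc(G)$ supported in $\overline V$, and multiplication on
$\overline V\times T$ extends to a homeomorphism of
$\overline V\times\beta T$ onto $\overline V\,\wcl{T}$.
\item $T$ is an approximable $\wap(G)$-interpolation set.
\item $\wcl{T}\cap G^*G^*=\emptyset$.
\end{enumerate}
In particular, $T$ is an approximable $\wap(G)$-interpolation set if and only
if each neighbourhood of $e$ contains such a $V$ for which one, and hence
all, of Statements \textup{(i)--(v)} hold.
\end{theorem}

\begin{proof}
Note that $\overline V\subseteq V^2\subseteq U$, so Lemma \ref{lem:uc}
applies to all the functions $\varphi$ in the statement.

\medskip
(ii) $\Longrightarrow$ (i) and (iii). Apply Lemmas \ref{lem:limits} and
\ref{lem:uc}.

\medskip
(iii) $\Longrightarrow$ (vii). Take $\varphi\in C_c(V)$ with $\varphi(e)=1$.
Then $1_{T,\varphi}^w$ is $1$ on $\wcl{T}$ and $0$ on $G^*G^*$.

\medskip
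(vii) $\Longrightarrow$ (ii). We show that
\begin{equation}\label{eq:all}
CT\text{ is translation-compact for every compact }C\subseteq G.
\end{equation}
If $CT$ is not, Lemma \ref{lem:select} and \eqref{eq:closure} give
$p,q\in G^*$ and $c\in C$ with $pq\in c\wcl{T}$. Then $(c^{-1}p)q$ lies in
$\wcl{T}\cap G^*G^*$, contrary to (vii). Statement (ii) follows on taking
$C=\overline V$.

\medskip
\emph{So Statements \textup{(ii)}, \textup{(iii)} and \textup{(vii)} are
equivalent. As \textup{(vii)} does not involve $V$, Statement \textup{(ii)}
holds for every $V$ as in the theorem once it holds for one.}

\medskip
(vi) $\Longrightarrow$ (ii). Let $V_1,V_2\subseteq V$ be given by Definition
\ref{def:approx}. By the preceding observation, it is enough to show that
$V_1T$ is translation-compact. Suppose not. Let $B\subseteq V_1T$ be given by
Lemma \ref{lem:select} for some $K\supseteq VV^{-1}$, and put
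$S=T\cap V_1^{-1}B$. Then $B\subseteq V_1S$ and $V_2S\subseteq KBK$. The
function $h\in\wap(G)$ attached to $S$ is therefore $1$ on $B$ and $0$
outside $KBK$. This gives both $h^w(pq)=1$ and $h^w(pq)=0$.

\medskip
(i) or (v) $\Longrightarrow$ (vi). We first check that, under either
hypothesis, $T$ is a $\wap(G)$-interpolation set and
$1_{S,\varphi}\in\wap(G)$ for all $S\subseteq T$ and $\varphi\in C_c(V)$.

Under (i) this follows from Lemma \ref{lem:uc}, since $f_{T,\varphi}$ extends
$f$ when $\varphi(e)=1$. Under (v), $T$ is an interpolation set, so $S$ and
$T\setminus S$ have disjoint closures in $G^\wap$. With $C=\supp\varphi$,
Lemma \ref{lem:local} for $O=V$ shows that the compact sets $C\wcl{S}$ and
$C\wcl{T\setminus S}$ are disjoint. Urysohn's lemma gives $g\in\wap(G)$ equal
to $1$ on $CS$ and to $0$ on $C(T\setminus S)$. Then
$1_{S,\varphi}=g\cdot1_{T,\varphi}\in\wap(G)$.

Now, given a neighbourhood $N$ of $e$, choose open neighbourhoods $V_1,V_2$
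of $e$ with $\overline{V_1}\subseteq V_2\subseteq N\cap V$, and
$\varphi\in C_c(V_2)$ equal to $1$ on $V_1$. The functions $h=1_{S,\varphi}$
satisfy Definition \ref{def:approx}.

\medskip
\emph{This adds Statements \textup{(i)} and \textup{(vi)} to the equivalent
ones.} We have shown that (v) implies (vi), and (iv) contains (vii), so one
implication is left.

\medskip
(vii) $\Longrightarrow$ (iv) and (v). By \eqref{eq:all} and Lemmas
\ref{lem:limits} and \ref{lem:uc}, we have $1_{T,\varphi}\in\wap(G)$ for
every $\varphi\in C_c(G)$ supported in $U$. This gives the second clause of
(v), and lets us apply Lemma \ref{lem:local} with
$O=V^2\supseteq\overline V$. We obtain (iv), and also that multiplication is
a continuous bijection of the compact space $\overline V\times\wcl{T}$ onto
$\overline V\,\wcl{T}$, hence a homeomorphism. Finally, $T$ is an
interpolation set by (vi). So every bounded function on the discrete space
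$T$ extends continuously to $\wcl{T}$; that is, $\wcl{T}=\beta T$.

\medskip
The last assertion follows because the neighbourhoods $V$ under consideration
form a base at $e$.
\end{proof}

\begin{corollary}[Ruppert \cite{rup}, Chou \cite{C4}]
In a discrete group, the approximable $\wap(G)$-interpolation sets are
exactly the translation-finite sets.
\end{corollary}

\begin{proof}
Finite sets have both properties. Infinite sets are $E$-sets, and Theorem
\ref{main} applies with $U=V=\{e\}$.
\end{proof}

\section{Examples and Remarks}

In \cite{FG1}, Statement (ii) is printed with ``right translation-compact''.
Its authors point out in \cite[Remark 4.3]{FG2} that the two-sided property
was meant. The following example shows that the one-sided version is false.

\begin{example}
Let $G$ be the discrete free group on $x_1,y_1,x_2,y_2,\dots$, let
$U=V=\{e\}$, and let $T=\{x_iy_j:i>j\}$. Fix $g\ne e$, and suppose that
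$gx_iy_j=x_ky_l$ with $i>j$, so that $g=x_ky_ly_j^{-1}x_i^{-1}$. Whether or
not $l=j$, the reduced form of $g$ ends in $x_i^{-1}$. Thus $g$ determines
$i$, which leaves finitely many values of $j$. So $gT\cap T$ is finite for
all $g\neq e$, and $T$ is right translation-finite. However, the two iterated
limits of $1_T(x_iy_j)$ are $0$ and $1$, so Statement (i) fails.
\end{example}

\begin{remark}
In Statement (iv) we have made explicit that $W$ is open. This is needed:
$W\wcl{T}\cap G=WT$, which is not open when $G=\R$ and $W$ is a small closed
interval.
\end{remark}

\begin{remark}
The theorem remains true if ``supported in'' refers to closed supports.
Statements (i), (iii) and (v) then become formally weaker, but as hypotheses
they were applied only to $\varphi\in C_c(V)$ and to the corresponding
functions $f_{T,\varphi}$. These vanish outside $(\supp\varphi)T$, a closed
subset of $VT$.
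\end{remark}

\begin{remark}
The proof of (v) $\Longrightarrow$ (vi) did not use the homeomorphism in (v).
That clause is therefore a consequence of the other two.
\end{remark}

\begin{remark}
Let $\mu$ be the invariant mean on $\wap(G)$, and let $\wap_0(G)$ consist of
the $f\in\wap(G)$ with $\mu(|f|)=0$. For non-compact $G$, the support of
$\mu$ in $G^\wap$ lies in $G^*G^*$ (see \cite[Lemma 4.4]{FG2}). So under
Statement (ii), Lemma \ref{lem:limits} places all the functions used to prove
(vi) in $\wap_0(G)$. This recovers the equivalence, from
\cite[Theorem 4.22]{FG1}, between approximable $\wap(G)$- and approximable
$\wap_0(G)$-interpolation for $T$. The use of the support of $\mu$ for this
purpose is taken from \cite[Section 4]{FG2}.
\end{remark}

\begin{thebibliography}{99}

\bibitem{BF} J. W. Baker and M. Filali, \emph{On the analogue of Veech's
theorem in the WAP-compactification of a locally compact group}, Semigroup
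Forum 65 (2002), 107--112.

\bibitem{BJM} J. F. Berglund, H. D. Junghenn and P. Milnes, \emph{Analysis on
Semigroups: Function Spaces, Compactifications, Representations}, Wiley, New
York, 1989.

\bibitem{C2} C. Chou, \emph{Weakly almost periodic functions and almost
convergent functions on a group}, Trans. Amer. Math. Soc. 206 (1975),
175--200.

\bibitem{C4} C. Chou, \emph{Weakly almost periodic functions and thin sets in
discrete groups}, Trans. Amer. Math. Soc. 321 (1990), 333--346.

\bibitem{FG1} M. Filali and J. Galindo, \emph{Approximable $\wap$- and
$\luc$-interpolation sets}, Adv. Math. 233 (2013), 87--114; arXiv:1110.4483.

\bibitem{FG2} M. Filali and J. Galindo, \emph{Algebraic structure of
semigroup compactifications: Pym's and Veech's Theorems and strongly prime
points}, arXiv:1709.09355 (2017).

\bibitem{FLP} M. Filali, Ie. Lutsenko and I. Protasov, \emph{Boolean group
ideals and the ideal structure of $\beta G$}, Mat. Stud. 31 (2009), 19--28.

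\bibitem{Gl} E. Glasner, \emph{Translation-finite sets}, arXiv:1111.0510
(2011).

\bibitem{gr} A. Grothendieck, \emph{Crit\`eres de compacit\'e dans les
espaces fonctionnels g\'en\'eraux}, Amer. J. Math. 74 (1952), 168--186.

\bibitem{Pym} J. Pym, \emph{A note on $G^{\luc}$ and Veech's theorem},
Semigroup Forum 59 (1999), 171--174.

\bibitem{rup} W. Ruppert, \emph{On weakly almost periodic sets}, Semigroup
Forum 32 (1985), 267--281.

\end{thebibliography}

\end{document}
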